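\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{athm}{Theorem}[section]
\newtheorem{alem}[athm]{Lemma}
\newtheorem{aprop}[athm]{Proposition}
\theoremstyle{definition}
\newtheorem{arem}[athm]{Remark}
\newtheorem{adefi}[athm]{Definition}
\newcommand{\sss}{\par\medskip\refstepcounter{athm}\noindent\textbf{\theathm.}\ }
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\xto}[1]{\xrightarrow{\;#1\;}}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\qfr}{\mathfrak q}
\newcommand{\mfr}{\mathfrak m}
\newcommand{\nfr}{\mathfrak n}
\newcommand{\Su}{\mathbf{S_u}}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Compactification for Universally Noetherian Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A separated map $X\to S$ of noetherian schemes or algebraic spaces is shown to be a flat monomorphism followed by a proper map if and only if $X\times_ST$ is noetherian for every noetherian $S$-scheme~$T$. When $S$ is quasi-excellent, or the map is flat, it is enough that $X\times_SX$ be noetherian; in general it is not. We also give a necessary and sufficient condition over any quasi-compact quasi-separated base, and remove the noetherian hypothesis from Nayak's compactification theorem.
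\end{abstract}

\maketitle

\section{Introduction}

Let $\Su$ be the category of separated maps $X\to S$ of noetherian schemes that are \emph{universally noetherian}, meaning that $X\times_ST$ is noetherian for every noetherian $S$-scheme~$T$. This is the largest class of separated maps that can be pulled back freely without leaving noetherian schemes. By Nagata's theorem (\cite{Ng}, \cite{Con}), a finite-type map in $\Su$ is an open immersion followed by a proper map. Nayak \cite[Theorem 4.1]{Ny} extended this to maps essentially of finite type. In his theorem the open immersion becomes a \emph{localizing immersion}, that is, an injective map given locally by localizations of rings.

Open immersions and localizing immersions are both flat monomorphisms. Let us therefore call a factorization into a flat monomorphism followed by a proper map an \emph{essential compactification}. Our main result (Theorem~\ref{thm:main}) determines exactly which maps have one: \emph{a quasi-compact separated map to a noetherian scheme or algebraic space has an essential compactification if and only if it is universally noetherian.} Thus compactification holds on all of $\Su$, with no finite generation assumed even locally, and it holds on no larger class. The category $\Su$ is strictly larger than Nayak's, already for curves over $\mathbb C$, so flat monomorphisms cannot be replaced here by localizing immersions (\ref{ex:elliptic}).

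Usually much less needs to be checked. \emph{If $S$ is quasi-excellent or Nagata, or if $X$ is flat over $S$, then $X\to S$ has an essential compactification as soon as $X\times_SX$ is noetherian.} It even suffices that the diagonal be finitely presented and that $X$ have finitely many irreducible components, and then the noetherianness of $X$ is part of the conclusion. One would like these simpler criteria to hold for all maps to a noetherian base, but they do not (\ref{ex:nodes}).

The proof has a global part and a local part. The global part (Theorem~\ref{thm:factorization}) says that the existence of an essential compactification is an \'etale-local question, over any quasi-compact quasi-separated base. In particular, Nayak's theorem holds without noetherian hypotheses. Nayak glues local factorizations, whereas we use approximation, in the manner of Temkin \cite{Te} and Rydh \cite{Ry}. The local part (Theorem~\ref{thm:model}) contains most of the work. It produces a finitely generated subalgebra over which a given algebra is flat and epimorphic. Over a non-noetherian base the main theorem fails (\ref{ex:nonnoeth}), and a valuative criterion takes its place (Theorem~\ref{thm:general}).

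Among earlier results, Nagata's theorem was extended to algebraic spaces by Conrad, Lieblich and Olsson \cite{CLO}. Temkin \cite[Theorem 1.1.3]{Te} factors every separated map of quasi-compact quasi-separated schemes into an affine map and a proper map, but the affine map is in general neither flat nor a monomorphism. Universally noetherian maps were studied by Crew \cite{Cr}, and the corresponding ``strongly noetherian'' algebras by Artin, Small and Zhang \cite{ASZ}. For a field extension $L/K$, our criterion reduces to the theorem of V\'amos \cite[Theorem 11]{Va} that $L$ is finitely generated if $L\otimes_KL$ is noetherian. The study of monomorphisms of noetherian schemes by passage to completions is due to Ferrand (\cite{Fe1}, \cite{Fe2}). Lemma~\ref{lem:completion} follows that method, and we claim no novelty for it.

\section{Preliminaries on flat monomorphisms}

Rings are commutative. A \emph{space} is a quasi-compact quasi-separated algebraic space. Readers interested only in schemes may replace \'etale covers by Zariski covers throughout. The flat monomorphisms of spaces are the pro-open immersions of \cite[\S3]{TT}; they are representable by schemes \cite[Tag 0B8A]{SP}.

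\sss\label{ssec:epi}
We recall some facts on ring epimorphisms (\cite[Ch.~IV]{La}, \cite[Tag 04VM]{SP}). A ring map $C\to B$ is an epimorphism iff $B\otimes_CB\to B$ is bijective, iff $\Spec B\to\Spec C$ is a monomorphism. This property is stable under composition and base change, and can be checked after localizing at each prime of~$C$. If a composite $C\to C'\to B$ has it, then so does $C'\to B$. A finite epimorphism is surjective. An epimorphism that is faithfully flat, or has a left inverse, is bijective. Hence each fiber $B\otimes_C\kappa(\pfr)$ of an epimorphism is $0$ or $\kappa(\pfr)$, so that $\Spec B\to\Spec C$ is injective and preserves residue fields.

For primes $\pfr\subset C$ and $x\subset B$ we write $B_\pfr=B\otimes_CC_\pfr$, and $B_x$ for the local ring at~$x$. We say that $C\to B$ is \emph{flat at $x$} if $B_x$ is flat over~$C$. The set of such $x$, the \emph{flat locus}, is stable under generization.

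\begin{alem}\label{lem:sandwich}
Let $C\to B$ be an epimorphism that is flat at a prime $x$ lying over $\pfr$, and let $C'\subset B$ be a $C$-subalgebra. Then $C_\pfr=C'_\pfr=B_\pfr=B_x$. In particular, $C'\to B$ is flat at~$x$.
\end{alem}

\begin{proof}
The map $C_\pfr\to B_x$ is a faithfully flat epimorphism, hence bijective. So the epimorphism $C_\pfr\to B_\pfr$ has a left inverse and is bijective too. Finally, $C'_\pfr$ is a $C_\pfr$-subalgebra of $B_\pfr$.
\end{proof}

\begin{adefi}
A \emph{model} of an $A$-algebra $B$ is a finitely generated $A$-subalgebra $C$ such that $C\to B$ is a flat epimorphism. The \emph{diagonal ideal} of $B$ is the kernel of $B\otimes_AB\to B$.
\end{adefi}

\sss\label{ssec:props}
These notions have the following elementary properties.

(a) \emph{If $C$ is a finitely generated $A$-algebra and $C\to B$ is a flat epimorphism, then every finitely generated subalgebra $C'\subset B$ containing the image of $C$ is a model.} This follows from Lemma~\ref{lem:sandwich}. Consequently, having a model is preserved by any base change $A\to A'$. Note also that if $B$ is a localization of $C$, then it is a localization of~$C'$.

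(b) \emph{If $A$ is noetherian and $B$ has a model $C$, then $B$ is noetherian.} For an ideal $I\subset B$, tensoring the injection $C/(I\cap C)\to B/I$ with $B$ gives an injection $B/(I\cap C)B\to B/I$. Thus $I=(I\cap C)B$.

(c) \emph{The diagonal ideal of $B$ is finitely generated iff $C\to B$ is an epimorphism for some finitely generated subalgebra $C$.} Indeed, the diagonal ideal is generated by the elements $b\otimes1-1\otimes b$, and the quotient of $B\otimes_AB$ by those with $b$ in a subset $E$ is $B\otimes_{A[E]}B$.

\medskip
Failure of flatness can be detected by a valuation.

\begin{alem}\label{lem:valuation}
Let $C\subset B$ be an epimorphism and $x$ a prime of $B$ over $\pfr$. Suppose that $B_x$ is essentially of finite type over $C$ but not flat. Then there are a field $K$, a map $\alpha\colon B\to K$ and a valuation ring $V$ of $K$ such that $\alpha(C)\subset V$, the maximal ideal of $V$ contracts to $\pfr$, and $\alpha(B)\not\subset V$.

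If $C$ is a noetherian domain and $B$ lies in its fraction field, we can take $K$ to be that field, $\alpha$ the inclusion, and $V$ a discrete valuation ring.
\end{alem}

\begin{proof}
Suppose that $B_\pfr$ is integral over $C_\pfr$. Then its maximal ideals lie over $\pfr$, so $B_\pfr=B_x$. Hence $B_\pfr$ is a localization of a finite $C_\pfr$-subalgebra~$C'$. An element of $C'$ that is invertible in the integral extension $B_\pfr$ is invertible in $C'$, so $B_\pfr=C'$. As finite epimorphisms are surjective, $B_x=C_\pfr$, contrary to hypothesis.

So some $b\in B$ has image in $B_\pfr$ not integral over $C_\pfr$. Then $1/b$ is not a unit of the subring $R=C_\pfr[1/b]$ of $B_\pfr[1/b]$. Since $R/(1/b)$ is a nonzero quotient of $C_\pfr$, the element $1/b$ lies in a maximal ideal $\nfr$ of $R$ over~$\pfr$. A minimal prime $\mathfrak r\subset\nfr$ of $R$ is the contraction of a prime of $B_\pfr[1/b]$. Let $K$ be the residue field of the latter, and $V$ a valuation ring of $K$ dominating $(R/\mathfrak r)_\nfr$. Then $\alpha(b)\notin V$.

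In the last case of the lemma, $R_\nfr$ is a noetherian local domain and not a field. It is therefore dominated by a discrete valuation ring of its fraction field \cite[Tag 00PH]{SP}.
\end{proof}

\begin{aprop}\label{prop:criterion}
An algebra $B$ over an arbitrary ring $A$ has a model if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] The diagonal ideal of $B$ is finitely generated.
\item[(b)] Every local ring of $B$ is essentially of finite type over~$A$.
\item[(c)] There is a finite set $E\subset B$ with the following property. Let $V$ be an $A$-algebra that is a valuation ring, with fraction field $K$ and residue field~$\kappa$. Let $\alpha\colon B\to K$ and $\beta\colon B\to\kappa$ be $A$-algebra maps such that, for all $e\in E$, $\alpha(e)$ lies in $V$ and has residue $\beta(e)$. Then $\alpha(B)\subset V$.
\end{enumerate}
\end{aprop}

\begin{proof}
Let $C=A[E]$ be a model. Then (a) and (b) follow from \ref{ssec:props}(c) and Lemma~\ref{lem:sandwich}. In (c), $\alpha$ maps $C$ into $V$, and the maximal ideal of $V$ contracts to $\pfr=C\cap\ker\beta$. Thus $\alpha$ extends to $B_\pfr$, which equals $C_\pfr$ by Lemma~\ref{lem:sandwich}, and so $\alpha(B)\subset V$.

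Conversely, assume (a)--(c). After enlarging $E$, the map $C=A[E]\to B$ is an epimorphism. If it is not flat at some $x$, take $\pfr,\alpha,V$ as in Lemma~\ref{lem:valuation}, and let $\beta$ be the composite $B\to\kappa(x)=\kappa(\pfr)\to\kappa$. These data contradict~(c).
\end{proof}

\section{A global factorization}

A \emph{chart} of a map of spaces $f\colon X\to S$ is a ring map $A\to B$ together with \'etale maps $\Spec B\to X$ and $\Spec A\to S$ compatible with~$f$. A family of charts \emph{covers} $X$ if the schemes $\Spec B$ do. A map of quasi-compact quasi-separated schemes is \emph{essentially of finite type} if $X$ is covered by Zariski charts in which $B$ is a localization of a finitely generated $A$-algebra. It is a \emph{localizing immersion} if it is injective and $X$ is covered by Zariski charts in which $B$ is a localization of~$A$. For noetherian schemes these are the notions of \cite{Ny}.

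\sss\label{ssec:approx}
We use the following known results. In each of them, the spaces produced can be taken to be schemes if the given ones are schemes.

(a) Any map of spaces $f\colon X\to S$ is an affine map $X\to Y_0$ followed by a finitely presented map $Y_0\to S$, which can be chosen separated if $f$ is separated (\cite[Theorem D]{Ry}; for schemes, \cite[Theorem 1.1.2]{Te}).

(b) A quasi-coherent module on a space is the filtered union of its quasi-coherent submodules of finite type \cite[Theorem A]{Ry}. Hence the same holds for algebras.

(c) Let $X=\varprojlim Y_\lambda$ be a filtered limit of spaces with affine transition maps. An \'etale map (resp.\ open immersion) $U\to X$ with $U$ affine is, for some $\lambda$, the pullback of an \'etale map (resp.\ open immersion) $U_\lambda\to Y_\lambda$ with $U_\lambda$ affine \cite[Appendix B and Theorem C]{Ry}.

(d) A separated finite-type map of spaces $Y\to S$ is an open immersion $j\colon Y\to\overline Y$ followed by a proper map (\cite[Theorem 1.2.1]{CLO}; for schemes, \cite[Theorem 4.1]{Con}). After blowing up a finite-type ideal that defines $\overline Y\setminus Y$, the boundary is a Cartier divisor, and then $j$ is affine.

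\begin{athm}\label{thm:factorization}
For a map of spaces $f\colon X\to S$ the following are equivalent.
\begin{enumerate}
\item $X$ is covered by charts that have models.
\item Every chart of $f$ has a model.
\item $f$ factors as $X\xto{k}Y\xto{p}S$, with $k$ a flat monomorphism and $p$ a finite-type map of spaces.
\end{enumerate}
When they hold, one can choose $k$ affine and, if $f$ is separated, $p$ proper. If $X$ and $S$ are schemes, one can also choose $Y$ to be a scheme. If in addition $f$ is essentially of finite type, then the conditions hold and $k$ can also be chosen to be a localizing immersion.
\end{athm}

\begin{proof}
Consider any factorization $X\to Y_0\to S$ into an affine map and a finite-type map. By \ref{ssec:approx}(b), $X=\varprojlim Y_\lambda$, where the $Y_\lambda$ are the spectra of the finite-type subalgebras of the direct image of $\mathcal O_X$ on~$Y_0$. Let $k_\lambda\colon X\to Y_\lambda$ be the projections.

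Let $A\to B$ be a chart. Apply \ref{ssec:approx}(c) to the \'etale map from $\Spec B$ to $\varprojlim(Y_\lambda\times_S\Spec A)$. For large $\lambda$ we obtain finitely generated $A$-algebras $C_\lambda$ and \'etale maps $\Spec C_\lambda\to Y_\lambda$, compatible with pullback, such that
\[
\Spec B=\Spec C_\lambda\times_{Y_\lambda}X.\tag{$*$}
\]
Since \'etale maps are flat, \emph{the $C_\lambda$ are subalgebras of $B$ whose union is~$B$.}

(i) $\Lra$ (iii). Take $Y_0$ from \ref{ssec:approx}(a), and cover $X$ by finitely many charts that have models. For large $\lambda$, in each of these charts $C_\lambda$ contains a model, and so is a model by \ref{ssec:props}(a). Let $Y\subset Y_\lambda$ be the union of the images of the schemes $\Spec C_\lambda$. It is a quasi-compact open subspace containing $k_\lambda(X)$. By $(*)$ and \'etale descent, $k\colon X\to Y$ is an affine flat monomorphism. If $f$ is separated, then so is $Y\to S$, and we can replace $Y$ by the space $\overline Y$ of \ref{ssec:approx}(d).

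If $X$ and $S$ are schemes, all these spaces can be taken to be schemes. If $f$ is essentially of finite type, use the Zariski charts in the definition. Then $\Spec C_\lambda$ is open in $Y_\lambda$, and $B$ is a localization of $C_\lambda$ for large $\lambda$ by \ref{ssec:props}(a). So $k$ is a localizing immersion.

(iii) $\Lra$ (i). Cover $Y$ by charts $A\to C$ of $p$, and cover each scheme $X\times_Y\Spec C$ by affine opens $\Spec B$. The charts $A\to B$ have models by \ref{ssec:props}(a).

(i) $\Lra$ (ii). We now know that $X\to Y_0$ can be chosen to be an affine flat monomorphism. Then so is every $k_\lambda$, by Lemma~\ref{lem:sandwich}. For any chart, $(*)$ shows that $C_\lambda$ is a model. The converse is trivial.
\end{proof}

\section{Models over a noetherian ring}

The goal of this section is Theorem~\ref{thm:model}. Until we reach it, \emph{$C$ is a noetherian ring and $C\to B$ is an epimorphism.} The ring $B$ is not assumed noetherian. We first show that any one prime of $B$ can be brought into the flat locus by enlarging $C$. The remaining work is to show that the flat locus is open.

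\begin{alem}\label{lem:completion}
Let $x$ be a prime of $B$ over $\pfr$, and let $(D,\mfr)$ be the completion of $C_\pfr$. There is an ideal $J\subset\mfr$ with the following properties.
\begin{enumerate}
\item $B\otimes_CD=D/J\times R$ as $D$-algebras, with $JR=R$.
\item The map $B\to D/J$ induces a faithfully flat map $B_x\to D/J$. In particular, if $J=0$ then $C\to B$ is flat at~$x$.
\item Let $Q\supset J$ be a prime of $D$ lying over a prime $\qfr$ of $C$ with $C_\qfr=B_\qfr$. Then $J_Q=0$.
\end{enumerate}
Moreover, there is a finitely generated $C$-subalgebra $C'\subset B$ such that $C'\to B$ is flat at $x$. Thus $B_x$ is a local ring of~$C'$.
\end{alem}

\begin{proof}
Set $B'=B\otimes_CD$. By \ref{ssec:epi}, $B'/\mfr B'=D/\mfr$. Since $D$ is complete, $D\to\varprojlim B'/\mfr^nB'$ is surjective \cite[Tag 0315]{SP}. Let $J\subset\mfr$ be its kernel. The resulting map $B'\to D/J$ gives a left inverse to the epimorphism $D/J\to B'/JB'$, which is therefore bijective. It follows that $D\to B'/J^2B'$ is surjective. Now $JB'\subset\mfr^nB'$ for all $n$, so Krull's intersection theorem for the finite $D$-module $B'/J^2B'$ gives $JB'=J^2B'$. A finitely generated idempotent ideal is generated by an idempotent, and (i) follows.

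The maps $B\to B'\to D/J$ are flat. The maximal ideal of $D/J$ contracts to a prime of $B$ over $\pfr$, which must be~$x$. This proves (ii). In (iii) we have $D_Q=B\otimes_CD_Q=(D/J)_Q\times R_Q$. As $D_Q$ is local and the first factor is nonzero, $D_Q=(D/J)_Q$.

Finally, $B'$ is the union of its subrings $C'\otimes_CD$, with $C'\subset B$ finitely generated over $C$. Choose $C'$ so that this subring contains the idempotent $e=(1,0)$. Then $e(C'\otimes_CD)$ is a $D$-subalgebra of $D/J$, hence equals $D/J$. So $D/J$ is flat over $C'$, and by (ii) so is~$B_x$. The last assertion follows from Lemma~\ref{lem:sandwich}.
\end{proof}

The next lemma is a familiar consequence of generic normal flatness.

\begin{alem}\label{lem:normalflat}
For each prime $\qfr$ of $C$ there is an $s\in C\setminus\qfr$ with the following property. If $\pfr\supset\qfr$ is a prime not containing $s$ and $D$ is the completion of $C_\pfr$, then every associated prime of $D$ is contained in a prime of $D$ lying over~$\qfr$.
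\end{alem}

\begin{proof}
By generic freeness, choose $s$ so that $\bigoplus_n(\qfr^n/\qfr^{n+1})[1/s]$ is free over $(C/\qfr)[1/s]$. Then each $\qfr^nD/\qfr^{n+1}D$ is free over $D/\qfr D$. Since $\bigcap_n\qfr^nD=0$, an element of $D$ that is a nonzerodivisor on $D/\qfr D$ is a nonzerodivisor on~$D$. By prime avoidance, every associated prime of $D$ lies in an associated prime of $D/\qfr D$. These lie over $\qfr$, because $D/\qfr D$ is flat over $C/\qfr$.
\end{proof}

\begin{aprop}\label{prop:topnoeth}
If $B$ has finitely many minimal primes, then $\Spec B$ is topologically noetherian.
\end{aprop}

\begin{proof}
By noetherian induction we may assume the result for all proper quotients of~$C$. Treating each component of $\Spec B$ separately, we may then assume that $B$ is a domain containing $C$. By \ref{ssec:epi}, $B$ lies in the fraction field of $C$. Every proper closed subset of $\Spec B$ is therefore contained in $V(cB)$ for some nonzero $c\in C$. By the induction hypothesis, it suffices to prove that $V(IB)$ has finitely many irreducible components for every ideal $I\subset C$.

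If this fails, an ideal maximal among the counterexamples is a prime~$\qfr$. Take $s$ from Lemma~\ref{lem:normalflat}. The set $V(\qfr B+sB)$ has finitely many components, and at most one prime of $B$ lies over~$\qfr$. So we get a contradiction if we show that every $x\in V(\qfr B)$ with $s\notin x$ contains a prime lying over~$\qfr$.

Let $D$ and $J$ be as in Lemma~\ref{lem:completion}, and let $P$ be a prime of $D$ minimal over~$J$. As $D/J$ is flat over the domain $B$, the prime $P$ lies over the zero ideal of $C$. By \ref{lem:completion}(iii), $J_P=0$, so $P$ is a minimal prime of~$D$. By Lemma~\ref{lem:normalflat}, $P$ is contained in a prime $Q$ over~$\qfr$. The contraction of $Q/J$ to $B$ lies over $\qfr$ and is contained in~$x$.
\end{proof}

Call a prime $z$ of $B$, lying over $\qfr$, \emph{good} if the flat locus of $C/\qfr\to B/z$ contains a nonempty open set.

\begin{aprop}\label{prop:open}
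Suppose that $\Spec B$ is topologically noetherian, and let $N$ be the complement of the flat locus of $C\to B$. If all points of a closed set $F\subset\Spec B$ are good, then $N\cap F$ is closed.
\end{aprop}

\begin{proof}
Let $z\in F\setminus N$ lie over $\qfr$. We claim that some nonempty open subset of $V(z)$ misses~$N$. Take $s$ from Lemma~\ref{lem:normalflat}. Since $z$ is good, it suffices to show that $x\notin N$ whenever $x\supset z$, $s\notin x$, and $C/\qfr\to B/z$ is flat at $x/z$.

For such an $x$, let $\pfr,D,J$ be as in Lemma~\ref{lem:completion}. By Lemma~\ref{lem:sandwich}, $(B/z)_\pfr=(C/\qfr)_\pfr$, so $D/\qfr D$ is a quotient of $B\otimes_CD$. By \ref{lem:completion}(i), $J$ generates an idempotent ideal in $D/\qfr D$, and Nakayama's lemma gives $J\subset\qfr D$. Also $C_\qfr=B_\qfr$, since $z\notin N$. Thus \ref{lem:completion}(iii) shows that $J_Q=0$ for every prime $Q$ of $D$ over~$\qfr$. By Lemma~\ref{lem:normalflat}, $J$ vanishes at every associated prime of $D$. Hence $J=0$ and $x\notin N$, as claimed.

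The closure of $N\cap F$ has finitely many components, and $N$ meets each of them in a dense subset. By the claim, their generic points lie in $N$. As $N$ is stable under specialization, $N\cap F$ is closed.
\end{proof}

The next proposition is where base change is used. Its proof is built on an infinite set that meets every proper closed subset in a finite set; such ``critically dense'' sets also occur in \cite{ASZ}. The test ring is a Kronecker function ring in the sense of Krull.

\begin{aprop}\label{prop:good}
Suppose that $\Spec B$ is topologically noetherian and that one of the following holds.
\begin{enumerate}
\item For each prime $\qfr$ of $C$, $\Spec(C/\qfr)$ has a nonempty normal open subscheme.
\item For each $C$-algebra $T$ that is a principal ideal domain, $\Spec(B\otimes_CT)$ is topologically noetherian.
\end{enumerate}
Then every prime of $B$ is good.
\end{aprop}

\begin{proof}
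If not, let $z$ be maximal among the primes that are not good, and let $\qfr$ be its contraction. Replacing $C\to B$ by $C/\qfr\to B/z$ preserves the hypotheses. So we may assume that $C\subset B\subset K$, where $K$ is the fraction field of $C$, that all nonzero primes of $B$ are good, and that the non-flat locus $N$ is dense in $\Spec B$.

Assume (i). Let $x$ be a prime of $B$ over $\pfr$, with $C_\pfr$ normal. By Lemma~\ref{lem:completion}, $B_x$ is a local ring of a finitely generated $C$-algebra $C'\subset K$. This algebra is quasi-finite at the point in question, because $B_x/\pfr B_x=\kappa(\pfr)$. Zariski's Main Theorem \cite[Tag 00Q9]{SP} gives $B_x=C_\pfr$. So $N$ misses a nonempty open set, a contradiction.

Assume (ii). Let $M$ be the set of minimal members of $N$. The primes of $B$ satisfy the descending chain condition, because $\Spec B\to\Spec C$ is injective. Hence $M$ is dense, and since $0\notin M$, it is infinite. For nonzero $c\in C$, the set $N\cap V(cB)$ is closed by Proposition~\ref{prop:open}, and $M\cap V(cB)$ consists of generic points of this set. Therefore \emph{each nonzero $c\in C$ lies in only finitely many members of~$M$.}

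For $x\in M$, Lemmas~\ref{lem:completion} and~\ref{lem:valuation} give a discrete valuation $v_x\colon K^\times\to\mathbb Z$ that is nonnegative on $C$, has center $x\cap C$, and is negative on some element of~$B$. Extend it to $K(t)$ by $v_x(\sum a_it^i)=\min_iv_x(a_i)$. Every nonzero element of $K(t)$ has value $0$ for all but finitely many~$x$. Set
\[
T=\{g\in K(t): v_x(g)\ge0\text{ for all }x\in M\}\supset C[t].
\]
This is a principal ideal domain. Indeed, in a nonzero ideal choose $g\neq0$ with $\sum_xv_x(g)$ least, and let $h$ be any element of the ideal. Clearing denominators, we see that for one sufficiently large $n$,
\[
v_x(g+t^nh)=\min(v_x(g),v_x(h))\qquad\text{for all }x\in M.
\]
By the choice of $g$, we get $v_x(h)\ge v_x(g)$ for all $x$, that is, $h\in gT$.

The center $\nfr_x$ of $v_x$ on $T$ lies over $x\cap C$. So the $\nfr_x$ are distinct nonzero primes, and $T_{\nfr_x}$ is the valuation ring of $v_x$ in $K(t)$. The fiber of the epimorphism $T\to B\otimes_CT$ over $\nfr_x$ is nonempty; let $y_x$ be its point. Suppose that $y_x$ is not a minimal prime. Since $\dim T=1$, it then contains the unique prime over $0\subset T$, which is the kernel of $B\otimes_CT\to K(t)$. So a local ring of the image of this map dominates the valuation ring $T_{\nfr_x}$, and hence equals it. This makes $v_x$ nonnegative on $B$, which is false. Thus the $y_x$ are infinitely many minimal primes of $B\otimes_CT$, contradicting~(ii).
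\end{proof}

\sss\label{ssec:N}
We say that a noetherian ring or space satisfies condition (N) if every integral affine scheme of finite type over it has a nonempty normal open subscheme. This holds if the base is Nagata, since normalizations are then finite. It also holds if the base is J-2, since regular loci are then open. In particular it holds for every quasi-excellent base.

\begin{athm}\label{thm:model}
Let $A$ be a noetherian ring. Let $B$ be an $A$-algebra with finitely generated diagonal ideal and finitely many minimal primes. Then $B$ has a model in each of the following cases.
\begin{enumerate}
\item $A$ satisfies \textup{(N)}.
\item $B\otimes_AT$ has finitely many minimal primes for every $A$-algebra $T$ that is a principal ideal domain.
\item $B$ is flat over $A$.
\end{enumerate}
\end{athm}

\begin{proof}
Consider the finitely generated subalgebras $C\subset B$ for which $C\to B$ is an epimorphism. By \ref{ssec:props}(c) they form a nonempty directed set. By Proposition~\ref{prop:topnoeth}, $\Spec B$ is topologically noetherian.

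In case (i), each such $C$ satisfies \ref{prop:good}(i). In case (ii), let $T$ be a principal ideal domain over $C$. Proposition~\ref{prop:topnoeth}, applied to $C\otimes_AT\to B\otimes_AT$, shows that $\Spec(B\otimes_AT)$ is topologically noetherian. Hence so is its closed subset $\Spec(B\otimes_CT)$, and \ref{prop:good}(ii) holds. In both cases the flat locus $U_C$ of $C\to B$ is open, by Propositions~\ref{prop:good} and~\ref{prop:open}. The sets $U_C$ increase with $C$ by Lemma~\ref{lem:sandwich}, and they cover $\Spec B$ by Lemma~\ref{lem:completion}. By quasi-compactness $U_C=\Spec B$ for some $C$, and this $C$ is a model.

In case (iii) we verify (ii). Let $L$ be the fraction field of $T$, and $\kappa$ the residue field of $A$ at the kernel of $A\to T$. The subspace $\Spec(B\otimes_A\kappa)$ of $\Spec B$ is topologically noetherian, so $B\otimes_A\kappa$ has a model over $\kappa$ by case (i). By \ref{ssec:props}(a) and (b), $B\otimes_AL$ is noetherian. Since $B\otimes_AT$ is flat over $T$, its minimal primes come from those of $B\otimes_AL$.
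\end{proof}

\section{General applications}

Recall that an essential compactification of a map of spaces is a factorization into a flat monomorphism followed by a proper map. By Theorem~\ref{thm:factorization}, if one exists then the flat monomorphism can be taken affine, and for a map of schemes the intermediate space can be taken to be a scheme. We can now prove the main result.

\begin{athm}\label{thm:main}
Let $f\colon X\to S$ be a separated map of spaces with $S$ noetherian. The following are equivalent.
\begin{enumerate}
\item $f$ has an essential compactification.
\item $X\times_ST$ is noetherian for every noetherian $S$-scheme $T$.
\item The diagonal of $f$ is of finite presentation, $X$ has finitely many irreducible components, and so does $X\times_S\Spec T$ for every principal ideal domain $T$ over~$S$.
\end{enumerate}
If $S$ satisfies \textup{(N)}, for instance if it is quasi-excellent or Nagata, or if $f$ is flat, then these are also equivalent to each of the following.
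\begin{enumerate}
\setcounter{enumi}{3}
\item $X\times_SX$ is noetherian.
\item The diagonal of $f$ is of finite presentation and $X$ has finitely many irreducible components.
\end{enumerate}
\end{athm}

\begin{proof}
Essential compactifications are preserved by base change, so (i) implies (ii) by Theorem~\ref{thm:factorization} and \ref{ssec:props}(b). Assume (ii). Taking for $T$ an affine \'etale cover of $S$, we see that $X$ is noetherian. Taking next an affine \'etale cover of $X$, we get (iv). The diagonal is a closed immersion, so (iv) implies (v). It follows that (ii) implies (iii).

It remains to deduce (i) from (iii), and from (v) under the extra hypothesis. Let $A\to B$ be a chart, and put $U=\Spec B$, $V=\Spec A$. The diagonal of $U\to V$ is the composite
\[
U\longrightarrow U\times_{X\times_SV}U\longrightarrow U\times_VU
\]
of an open immersion and a base change of the diagonal of $f$. So the diagonal ideal of $B$ is finitely generated. An \'etale map of spaces has finite fibers and sends generic points to generic points. Applying this to $U\to X$, we see that $B$ has finitely many minimal primes. Under (iii) the same holds for $B\otimes_AT$, whose spectrum is \'etale over $X\times_S\Spec T$. Condition (N) and flatness pass to charts. Thus in every case $B$ has a model by Theorem~\ref{thm:model}, and Theorem~\ref{thm:factorization} gives~(i).
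\end{proof}

\begin{arem}
In terms of rings, an algebra $B$ over a noetherian ring $A$ is universally noetherian iff it is a flat epimorphic extension of a finitely generated subalgebra. If $A$ is quasi-excellent or $B$ is flat, this happens iff $B\otimes_AB$ is noetherian.
\end{arem}

Over an arbitrary base, Theorem~\ref{thm:factorization} and Proposition~\ref{prop:criterion} together give the following answer.

\begin{athm}\label{thm:general}
A separated map of spaces $X\to S$ has an essential compactification if and only if $X$ is covered by charts satisfying conditions \textup{(a)--(c)} of Proposition~\textup{\ref{prop:criterion}}. A separated essentially finite-type map of quasi-compact quasi-separated schemes is an affine localizing immersion followed by a proper map of schemes.\qed
\end{athm}

Nayak's form of Zariski's Main Theorem \cite[Theorem 4.3]{Ny} now extends to $\Su$, with his proof.

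\begin{athm}
Let $f\colon X\to S$ be a map in $\Su$ such that each fiber $X_s$ is finite over $\kappa(s)$. Then $f$ is a flat monomorphism followed by a finite map.
\end{athm}

\begin{proof}
Choose an essential compactification $X\xto{k}Y\xto{p}S$ with $Y$ a scheme. By Lemma~\ref{lem:sandwich}, $k$ induces isomorphisms of local rings. So $k(X)$ lies in the open set where $p$ is quasi-finite. By the usual form of Zariski's Main Theorem, this set is an open subscheme of a finite $S$-scheme.
\end{proof}

\section{Examples}

The first two examples explain why we use flat epimorphisms rather than localizations. The last two show that the hypotheses on the base in Theorem~\ref{thm:main} cannot be dropped.

\sss\label{ex:elliptic}
\emph{A map in $\Su$ that is nowhere essentially of finite type.}
Let $E$ be an elliptic curve over $\mathbb C$ with origin $O$, and let $P_1,P_2,\dots\in E(\mathbb C)$ be linearly independent over~$\mathbb Z$. Let $B$ be the ring of rational functions with poles only at $O$ and the~$P_i$. Then $\Spec B\to E$ is a limit of affine open subschemes, hence a flat monomorphism. So $\Spec B\to\Spec\mathbb C$ is in~$\Su$.

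The ring $B'$ of a nonempty affine open subset of $\Spec B$ consists of the functions with poles in $F\cup\{P_1,P_2,\dots\}$, for some finite set~$F$. By independence, the divisor of a unit of $B'$ is determined by its part supported on $F$. Hence $B'^\times/\mathbb C^\times$ is finitely generated. If $B'$ were a localization of a finitely generated algebra, it would therefore be finitely generated. This is impossible, as each $P_i$ is a pole of some element of~$B'$.

\sss\label{ex:affine}
\emph{An affine scheme essentially of finite type over a field, whose ring is not a localization of a finitely generated algebra.}
This settles a point left open in \cite[2.3]{Ny}, and shows that the implication (i) $\Lra$ (ii) of Theorem~\ref{thm:factorization} has no analogue for localizations. Let $k=\mathbb Q(s)$ with $s$ transcendental, and set
\[
\Sigma=\{\pm s+2n:n\in\mathbb Z\},\qquad R=k[t][(t-a)^{-1}:a\in\Sigma],
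\]
\[
B=\{h\in R: h'(0)=h'(1)=0\},\qquad C=B\cap k[t].
\]
The elements $g_0=(1-t)^2(1+2t)$ and $g_1=t^2(3-2t)$ lie in $C$ and have sum~$1$. The algebra $C$ is finite over $k[g_0]$, hence finitely generated.

Fix $i\in\{0,1\}$. If $h\in R$ and $h'(i)=0$, then $g_ih\in B$. For $a\in\Sigma$, the polynomial $u_a=(t-i)^2-(a-i)^2$ has both roots in $\Sigma$ and satisfies $u_a'(i)=0$. So it lies in $C[1/g_i]$ and is a unit of $B[1/g_i]$. Any element of $B$, multiplied by a suitable product of the $u_a$, becomes a polynomial with derivative zero at~$i$. Thus $B[1/g_i]$ is a localization of $C[1/g_i]$, and $\Spec B$ is essentially of finite type over~$k$.

A unit of $B$ has the form $c\prod(t-a)^{n_a}$ with $\sum n_a/a=\sum n_a/(a-1)=0$. Viewing these sums as rational functions of $s$ and comparing poles, we get $n_a=n_{-a}$ and $n_a=n_{2-a}$. Hence $n_a=n_{a+2}$, so all $n_a$ vanish and $B^\times=k^\times$. If $B$ were a localization of a finitely generated algebra, it would thus be finitely generated. But $g_i/u_a\in B$ has a pole at $a$, for each $a$ in the infinite set~$\Sigma$.

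\sss\label{ex:nodes}
\emph{Over a general noetherian base, conditions \textup{(iv)} and \textup{(v)} of Theorem~\textup{\ref{thm:main}} do not imply \textup{(i)}.}
We use Hochster's construction \cite[Proposition 1]{Ho}. Let $k$ be a field, and let $A_0\subset k[t_1,t_2,\dots]$ be the subalgebra generated by all $u_i=t_i(t_i-1)$ and $t_iu_i$. Let $A$ be the localization of $A_0$ at the complement of the union of the primes $\pfr_i=(u_i,t_iu_i)$. By loc.\ cit., $A$ is a noetherian domain whose maximal ideals are the~$\pfr_iA$. The ring $A_{\pfr_i}$ is the local ring at the node of a nodal cubic over $k_i=k(t_j:j\ne i)$, so $\dim A=1$.

Let $B=A[t_i,(t_i-1)^{-1}:i\ge1]$. It is noetherian by the Krull--Akizuki theorem. The ring $B_{\pfr_i}=k_i[t_i]_{(t_i)}$ is of finite type over $A_{\pfr_i}$, and both fibers are isomorphisms. So $A_{\pfr_i}\to B_{\pfr_i}$ is an epimorphism \cite[17.2.6]{EGA}. Hence $A\to B$ is an epimorphism, and $B\otimes_AB=B$ is noetherian. But any finitely generated subalgebra $C\subset B$ has $C_{\pfr_i}=A_{\pfr_i}\neq B_{\pfr_i}$ for almost all~$i$. By Lemma~\ref{lem:sandwich} it is not a model. So $\Spec B\to\Spec A$ has no essential compactification.

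\sss\label{ex:nonnoeth}
\emph{Over a non-noetherian base, condition \textup{(ii)} of Theorem~\textup{\ref{thm:main}} does not imply \textup{(i)}, even for flat maps with finitely presented diagonal.}
Let $k$ be a field. Embed $P=k[t]$ in $P'=k\times k[t,t^{-1}]$ by $h\mapsto(h(0),h)$; this is an epimorphism and is not flat. Let $A$ be the ring of eventually constant sequences in $k$. Let $B$ be the ring of sequences in $P'$ that are eventually constant with value in~$P$.

The primes of $A$ are indexed by $\mathbb N\cup\{\infty\}$, and all its local rings equal~$k$. The localization of $B$ is $P'$ at $n\in\mathbb N$ and $P$ at~$\infty$. Thus $B$ is flat over $A$, the map $A[t]\to B$ is an epimorphism, and conditions (a) and (b) of Proposition~\ref{prop:criterion} hold. Since $A$ is generated over $k$ by idempotents, any map from a connected scheme to $\Spec A$ factors through a point. So $\Spec B$ becomes of finite type after every noetherian base change.

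However, a finitely generated subalgebra of $B$ containing $t$ has localization $P$ at almost all $n\in\mathbb N$, so $B$ is not flat over it. Hence $B$ has no model. In particular, the valuative condition (c) cannot be omitted from Theorem~\ref{thm:general}.

\end{document}
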